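\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]
\newcommand{\RP}[1]{\mathbb{R}P^{#1}}

\title{A short proof of Penrose's eight-conic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Penrose's eight-conic theorem completes seven conics, in double contact along the edges of a cube, by an eighth. This note proves it by elementary linear algebra. When each conic is identified with the space of its pole--polar pairs, the eighth conic is the sum of the pairwise intersections of its three neighbors. One short lemma gives both existence and uniqueness, for regular and degenerate conics alike. No passage to space, parametrization or determinant identity is needed. The case of coincident face points and the eight-quadric theorem are also proved. For certain degenerate conics the usual statement needs a proviso, which we make explicit and justify by a counterexample.
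\end{abstract}

\section{Introduction}

Pappus showed that if the vertices of a hexagon lie alternately on two lines, then its opposite sides meet in three collinear points. Pascal replaced the two lines by a conic, and Brianchon found the dual statement. Salmon \cite[\S264]{Salmon} then replaced Brianchon's three pairs of tangents by three conics in double contact with a given one.

Each generalization trades degenerate conics for regular ones. Around 1950 Penrose saw where the process ends: in a cube with a conic at every vertex and a double contact along every edge, where seven of the conics force the existence of the eighth. The theorem was published, with two proofs, by Arnold, Chern, Eide, Gunn, Neukirchner and Penrose \cite{ACEGNP}. Here we give a simpler one.

\section{Overview}\label{sec:overview}

We label the cube as in \cite{ACEGNP}, and always take $\{i,j,k\}=\{1,2,3\}$. The vertex $S_0$ has neighbors $T^1,T^2,T^3$, the vertex $S_k$ is adjacent to $T^i$ and $T^j$, and the empty vertex $T^0$ is adjacent to $S_1,S_2,S_3$. The \emph{given faces} are $S_0T^iS_kT^j$, and the \emph{new faces} are $T^kS_iT^0S_j$. The claim is this:
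\begin{quote}\itshape
If neighboring conics are in double contact, and the four chords of contact of each given face are concurrent, then some conic $T^0$ extends both properties to the whole cube.
\end{quote}

For regular conics, existence takes only a few lines. Going round a given face, scale each symmetric matrix so that it differs from its predecessor by a multiple of the doubled chord. These differences annihilate the common point of the chords. All the matrices therefore send that point to the same nonzero vector, and we return to the first matrix with its original scale. So all nine edges can be scaled in this way at once.

Let $P_k$ be a common point of the chords of $T^kS_i$ and $T^kS_j$, and put
\[
p_k:=T^kP_k=S_iP_k=S_jP_k .
\]
If $P_1,P_2,P_3$ lie on a line, that line, doubled, completes the cube. Otherwise define a matrix $T^0$ by $T^0P_k=p_k$. It is symmetric, because $P_j^Tp_k=P_j^TS_iP_k=P_k^Tp_j$. The difference $T^0-S_i$ annihilates $P_j$ and $P_k$, so it is a multiple of the doubled line $P_jP_k$. Thus $T^0$ is in double contact with each $S_i$, and the chords of the new faces meet in the points $P_k$.

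The full theorem comes from the same argument, with each matrix replaced by its graph. The construction then reads
\begin{equation}\label{eq:main}
T^0=(S_2\cap S_3)+(S_3\cap S_1)+(S_1\cap S_2).
\end{equation}
In this form it also proves uniqueness, and it applies to line pairs and point pairs. Section~\ref{sec:background} sets up the language and proves three lemmas. Section~\ref{sec:main} proves the theorems. Section~\ref{sec:examples} discusses degenerate configurations, Section~\ref{sec:history} earlier work, and Section~\ref{sec:outlook} concludes.

\section{Background and notation}\label{sec:background}

\subsection{Conics and their graphs}

Let $V=\mathbb R^3$. Points are represented by vectors $P\in V$ and lines by covectors $p\in V^*$. The six-dimensional space $V\oplus V^*$ of \emph{pairs} carries the nondegenerate skew form
\[
\omega\big((P,p),(Q,q)\big)=p(Q)-q(P).
\]
Call a subspace \emph{null} if $\omega$ vanishes on it. Since $\dim W^\perp=6-\dim W$, the maximal null subspaces have dimension $3$ and are their own orthogonal complements. We call them \emph{scaled conics}. For $t\ne0$ put $tL=\{(P,tp):(P,p)\in L\}$. A \emph{conic} is a scaled conic up to this rescaling.

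A linear map has a null graph exactly when it is symmetric. So we may identify a point-wise conic $A$ with $\{(P,AP)\}$, and a line-wise conic $B$ with $\{(Bp,p)\}$, whatever their ranks. For a regular conic $B=A^{-1}$, and the two graphs agree. A scaled conic that is not the graph of a point-wise matrix contains a nonzero pair $(0,\ell)$. By orthogonality, all points occurring in it lie on $\ell$. Point-wise it is read as the double line $\ell^2$, as is usual for a point pair.

If $(P,p)\in L$, we call $p$ a \emph{polar} of $P$. By orthogonality, the number $p(P)$ is the same for all polars of $P$. If it is zero, $P$ \emph{lies on} $L$. A point lying on $L$ is \emph{singular} if its polar is zero or is not unique. A regular conic has no singular point. The singular point of a line pair is its vertex, and those of a point pair are its two points.

\subsection{Double contact}

Two scaled conics \emph{touch} if they share a $2$-dimensional subspace, their \emph{contact}. The points occurring in the contact form the \emph{chord}. The chord is a line, unless the contact contains a nonzero pair $(0,\ell)$, in which case it has at most one point. Point-wise matrices $A$ and $B$ touch exactly when $A-B=c\,\ell\ell^T$, and the chord is then $\ell$.

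Conics $A$ and $B$ are in \emph{double contact}, with \emph{ratio} $t\neq 0$, if $A$ touches $tB$. Should this happen in several ways, the choice is part of the data. A face \emph{closes} if the product of the ratios around it is $1$. This product does not depend on how the four conics are scaled.

In \cite[\S6]{ACEGNP} double contact means that the pencil of the two conics contains a double line. We call this \emph{wide contact}. For distinct point-wise conics of rank at least $2$, the two notions are the same. A double line, however, is in wide contact with every conic. Our definition keeps its meaning there: a regular conic is in double contact with a point pair exactly when it passes through both points.

\subsection{Three contact lemmas}

\begin{lemma}[Closing]\label{lem:close}
If the four chords of a face pass through a point $P$ that is singular for none of its conics, then the face closes.
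\end{lemma}

\begin{proof}
Scale the conics so that consecutive members of $A,B,C,D,tA$ touch. We must show that $t=1$. Consecutive members have a polar $p$ of $P$ in common, so $p(P)$ has the same value for all five. If this value is nonzero, comparing $A$ with $tA$ gives $t=1$. If it is zero, then $P$ lies on each conic and has just one polar in each, which is nonzero. This polar is the same for all five, so again $t=1$.
\end{proof}

\begin{lemma}[Common neighbor]\label{lem:neighbor}
If distinct scaled conics $A$ and $C$ both touch $B$, then $0\neq A\cap C\subseteq B$.
\end{lemma}

\begin{proof}
The two contacts are $2$-spaces in the $3$-space $B$, so they share a nonzero pair. If they are equal, they equal $A\cap C$. If not, they span $B$. Then every pair in $A\cap C$ is orthogonal to $B$, and so lies in $B$.
\end{proof}

\begin{lemma}[Three conics]\label{lem:three}
Let $S_1,S_2,S_3$ be scaled conics with $S_1\cap S_2\cap S_3=0$, and suppose that each $D_k:=S_i\cap S_j$ is nonzero. Then $\dim D_k=1$, and $T^0=D_1+D_2+D_3$ is the one and only scaled conic touching all three.
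\end{lemma}

\begin{proof}
We have $D_i+D_j\subseteq S_k$, so $T^0$ is null. Since also $D_k\cap S_k=0$, the sum is direct. A null subspace has dimension at most $3$, so $\dim D_k=1$ and $\dim T^0=3$. Thus $T^0$ touches $S_k$ in $D_i+D_j$. The hypotheses force the $S_k$ to be distinct, so by Lemma~\ref{lem:neighbor} any scaled conic touching all three contains every $D_k$.
\end{proof}

\section{The main theorems}\label{sec:main}

We take the seven conics to be distinct. We also assume that no given face has all four contacts equal, since its chords would then have no definite meeting point. The first convention is tacit in \cite{ACEGNP}, and the second is stated there in \S4.4. The existence proof of Section~\ref{sec:overview} needs neither.

\begin{theorem}[8-conic theorem]\label{thm:conic}
Let seven conics in $\RP2$, regular or not, occupy the vertices other than $T^0$, and suppose that
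\begin{enumerate}
\item[(i)] neighboring conics are in double contact;
\item[(ii)] the four chords of each face pass through a point, its \emph{face point};
\item[(iii)] each face closes.
\end{enumerate}
Then there is a real conic $T^0$ for which (i)--(iii) hold on the whole cube. It is unique unless the three given faces have the same face point.

If the seven conics are regular, (iii) may be deleted throughout. Uniqueness then holds among all point-wise conics, even if (i) is read as wide contact.
\end{theorem}

\begin{theorem}[8-quadric theorem]\label{thm:quadric}
The same holds for seven point-wise quadrics in $\RP3$, with ring contact, ring planes and face axes in place of double contact, chords and face points.
\end{theorem}

Condition (iii) is absent from the statement in \cite{ACEGNP}. By Lemma~\ref{lem:close} it follows from (ii) unless a face point is singular. In that case it cannot be omitted, as Example~\ref{ex:counter} shows. Section~\ref{sec:limits} checks that no configuration treated in \cite{ACEGNP} is lost.

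\subsection{Proof of the 8-conic theorem}\label{sec:proof}

Fix the scale of $S_0$. Scale each $T^k$ so that its edge to $S_0$ has ratio $1$, and each $S_k$ so that one of its two edges has ratio $1$. By (iii) the other edge has ratio $1$ too. In the same way, any completion can be scaled to touch $S_1$, $S_2$ and $S_3$. By Lemma~\ref{lem:neighbor},
\[
0\neq D_k=S_i\cap S_j\subseteq T^k .
\]

\paragraph{The main case.}
Suppose that $S_1\cap S_2\cap S_3=0$. By Lemma~\ref{lem:three}, exactly one scaled conic $T^0$ touches $S_1,S_2,S_3$, namely \eqref{eq:main}. All ratios are $1$, so (i) and (iii) hold. A pair $(P_k,p_k)$ spanning $D_k$ lies in all four conics of the face $T^kS_iT^0S_j$. So the chords of this face pass through $P_k$, which is (ii).\footnote{One can have $P_k=0$ only if all four conics are point-wise the same double line $p_k^2$. Condition (ii) is then to be read in its dual form: the line $p_k$ occurs in all four contacts.}

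Suppose instead that $S_1,S_2,S_3$ share a nonzero pair $u=(P,p)$. By Lemma~\ref{lem:neighbor}, $u$ lies in every $T^k$, and then also in $S_0$. Hence $P$ is a face point of all three given faces.\footnote{If $P=0$, each of the nine chords has at most one point, so by (ii) the face points again agree.} This proves existence and uniqueness whenever the face points do not all coincide.

\paragraph{Coincident face points.}
It remains to find one completion when all seven conics contain $u$. Work in $u^\perp/\langle u\rangle$, where the conics have dimension $2$ and the contacts dimension $1$. It suffices to find nonzero, pairwise orthogonal vectors $g_i\in S_i$. Their lifts, together with $u$, span a null subspace. Any scaled conic containing this subspace touches each $S_i$ in a contact through $u$, and so completes the cube.

If two of the $S_i$ share a nonzero vector, use it for both, and choose a nonzero vector orthogonal to it in the third. So assume that no two do. Then each $T^k$ is spanned by its contacts with $S_i$ and $S_j$. Since $\dim S_0=2$, there are $e_k\in S_0\cap T^k$, not all zero, with $e_1+e_2+e_3=0$. Split them as
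\[
e_1=f_1+f_2,\qquad e_2=f_3+f_4,\qquad e_3=f_5+f_6,
\]
where $f_1,\dots,f_6$ lie in the successive contacts of the cycle $S_2,T^1,S_3,T^2,S_1,T^3,S_2$. Now regroup:
\[
g_3=f_2+f_3\in S_3,\qquad g_1=f_4+f_5\in S_1,\qquad g_2=f_6+f_1\in S_2 .
\]
These three vectors also add up to zero.

Consider $\alpha=\sum_{m<n}\omega(f_m,f_n)$. Cyclically consecutive $f$'s lie in a common conic and are therefore orthogonal. So the first grouping gives $\alpha=\sum_{m<n}\omega(e_m,e_n)$, which is zero because $S_0$ is null. The terms of $\alpha$ containing $f_1$ add up to $\omega(f_1,-f_1)=0$, so moving $f_1$ to the end of the list does not change $\alpha$. The second grouping then gives
\[
0=\alpha=\omega(g_3,g_1)+\omega(g_3+g_1,g_2)=\omega(g_3,g_1).
\]
Hence the $g_i$ are pairwise orthogonal.

If one $g_i$ vanished, the other two would lie in $S_j\cap S_k$ and vanish too. The $f$'s are not all zero, so we would have, say, $f_2=-f_3\ne0$. This vector would lie in $T^1$, $S_3$ and $T^2$, and by Lemma~\ref{lem:neighbor} in $S_0$. The four contacts of that face would be equal, which is excluded. So the $g_i$ are nonzero, and the first paragraph of the theorem is proved.

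\paragraph{Regular conics.}
If the seven conics are regular, the given faces close by Lemma~\ref{lem:close}, so $T^0$ exists. Point-wise it is either a matrix agreeing with each $S_i$ on a line, hence nonzero, or a double line $\ell^2$ with $\ell$ as all three new chords.

Now assume that the given face points do not all coincide. Let $X$ be any point-wise conic that satisfies (ii) and is in wide contact with each $S_i$. If $X$ is not a double line, then each new face point has a nonzero polar in $X$, inherited from a regular neighbor. By Lemma~\ref{lem:close} the new faces close, and so $X=T^0$.

If $X=\ell^2$, then all new chords equal $\ell$, because a pencil spanned by two double lines has no regular member. So the new face points $P_k$ lie on $\ell$. The pairs $(P_k,T^kP_k)$ span the $D_k$, so $T^0$ is point-wise $\ell^2$ as well. \qed

\begin{remark}
As in \cite[\S7]{ACEGNP}, the eighth conic may in extreme cases equal a neighbor or be a zero matrix. The first requires coincident face points, and then any double line through that point is a completion in the wide sense. The second requires $S_1,S_2,S_3$ to be double lines (or, dually, double points), and then every conic is one.
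\end{remark}

\subsection{Proof of the 8-quadric theorem}

Take $V=\mathbb R^4$. A scaled quadric is a null $4$-space in $V\oplus V^*$, and two of them touch if they share a $3$-space. For matrices this is ring contact. Lemmas~\ref{lem:close} and~\ref{lem:neighbor} hold with the same proofs, any point of the face axis serving as $P$.

Scale the seven quadrics as before. The three contacts at $S_0$ are $3$-spaces in a $4$-space, so they share a nonzero pair $w$. By Lemma~\ref{lem:neighbor}, $w$ lies in every $S_k$, and then in every scaled completion. Null $4$-spaces containing $w$ correspond to null $3$-spaces in the six-dimensional space $w^\perp/\langle w\rangle$, and this correspondence preserves touching.

The constructions of Section~\ref{sec:proof} use only the form $\omega$, so they apply in this quotient. They give a $T^0$ such that the contacts of each new face share a $2$-space, and $T^0$ is unique unless all seven quadrics share a $2$-space. Since $T^k$ is a graph, the points of such a $2$-space form a line, the common axis of the ring planes concerned. For regular quadrics the last step is unchanged, the pairs over the three new axes making up the $D_k$. \qed

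\section{Examples and degenerate configurations}\label{sec:examples}

\subsection{Two examples}

We write conics as quadratic forms.

\begin{example}[Salmon's theorem]
Let $S_0$ be a general conic, and put $T^k=S_0-x_k^2$. Fix $\varepsilon=\pm1$. The forms $T^i$ and $T^j$ agree on the line $m_k$ with equation $x_i=\varepsilon x_j$. Their two common points on it form the point pair
\[
S_k=\{(P,\;T^iP+c\,m_k): P\in m_k,\ c\in\mathbb R\},
\]
which touches both. For $\varepsilon=-1$ the points $P_k$ form a triangle, and $T^0$ is a conic through all six points. For $\varepsilon=1$ every $P_k$ is $[1:1:1]$, and $T^0$ is this point doubled. It is the point where Salmon's three common chords meet.

If we remembered only the double lines $m_k^2$ and asked for wide contact, every conic would complete the cube. So uniqueness for degenerate conics requires a finer notion than wide contact, such as the one used here.
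\end{example}

\begin{example}[Condition (iii) is needed]\label{ex:counter}
Take four line pairs and three regular conics:
\begin{align*}
S_0&=(x+y)(x+2y), & T^3&=S_0+z^2,\\
T^1&=S_0-2(x+y)^2=-x^2-xy, & S_2&=T^1+z^2,\\
T^2&=S_0-(x-y)^2=5xy+y^2, & S_1&=T^2+z^2,\\
S_3&=xy.
\end{align*}
Since $T^1+S_3=-x^2$ and $T^2-5S_3=y^2$, condition (i) holds. The face $S_0T^1S_3T^2$ has the concurrent chords $x+y,\ x,\ y,\ x-y$. Each of the other given faces has only two distinct chords. So (ii) holds too.

The new face points would have to be $P_1=[0:1:0]$, $P_2=[1:0:0]$ and $P_3=[0:0:1]$. The new chords at $S_2$ and $S_1$ would then be $x$ and $y$. Even for wide contact, this requires
\[
T^0=aS_2+bx^2=cS_1+dy^2 .
\]
The coefficients of $z^2$ and $xy$ give $a=c$ and $-a=5c$. Hence $a=c=0$, and then $b=d=0$. No point-wise conic, real or complex, completes this cube.
\end{example}

\subsection{Limits of regular configurations}\label{sec:limits}

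\begin{corollary}\label{cor:limit}
Suppose that seven point-wise conics and their nine chords are a limit of regular configurations satisfying (i) and (ii). Then there are an eighth conic and three chords such that (ii) holds and neighbors are equal or in wide contact.
\end{corollary}

\begin{proof}
Complete each regular configuration by Theorem~\ref{thm:conic}. Projective spaces are compact, so the eighth conics and the new chords converge along a subsequence. Concurrency of lines is a closed condition, and so is the linear dependence of two conics and a doubled chord.
\end{proof}

The degenerate configurations in \cite[\S\S6--7]{ACEGNP} are the values of polynomial formulas, and general parameters give regular configurations satisfying (i) and (ii). So Corollary~\ref{cor:limit} applies to all of them.

\section{Related research and a brief history}\label{sec:history}

The theorem is due to Penrose and was found independently by Eide; see \cite[\S8]{ACEGNP}. The two proofs in \cite{ACEGNP} are the only ones I know. That paper also announces proofs in the parameter spaces of conics and quadrics, which I have not seen.

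The geometric proof in \cite{ACEGNP} follows an idea of Penrose and assumes regular conics. It extrudes them to quadrics, passes a quadric through three conics in space, and separates four cases, with further arguments for a common contact element and for coincident axes. I have taken two ideas from it. Lemma~\ref{lem:close} for regular conics occurs inside the proof of its Extrusion Lemma, and it identifies the eighth quadric by comparing polarities on the three new face axes.

The algebraic proof in \cite{ACEGNP} is Eide's. It brings the seven conics to a normal form by Salmon's parametrization \cite[\S287]{Salmon}, writes down a formula for the eighth, and checks a determinant identity. It does not treat uniqueness. In the present proof, Lemmas~\ref{lem:neighbor} and~\ref{lem:three} replace the spatial construction of the first proof and the formulas of the second.

The language is standard. Scaled conics are Lagrangian subspaces, and Thaddeus \cite{Thaddeus} obtains the space of complete quadrics as a quotient of the Lagrangian Grassmannian by rescaling. Touching is adjacency in a dual polar space \cite{Cameron}, and cubes in such spaces are studied by Pankov \cite{Pankov}. Lemmas~\ref{lem:neighbor} and~\ref{lem:three} are elementary facts of that geometry, and I claim only their application. When the face points coincide, the quotient by $u$ gives a cube of lines in a linear complex, or of touching oriented circles. Bobenko and Schief \cite{BS} complete such cubes by means of a correlation. The sum $\alpha$ is the quadratic form familiar from the Maslov index \cite{Thomas}.

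\section{Recapitulation and outlook}\label{sec:outlook}

The condition on the chords lets the seven conics be scaled compatibly. After that, any two neighbors of the empty vertex share a pole--polar pair. Unless the face points coincide, these three pairs span the eighth conic.

Sections~\ref{sec:background} and~\ref{sec:main} use neither square roots nor limits, so both theorems hold over every field of characteristic other than $2$. Point-wise and line-wise conics enter on an equal footing, which may help in the classification of special cases begun in \cite[\S9]{ACEGNP}.

\end{document}
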